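\documentclass[aps,prl,twocolumn,amsfonts,amsmath,amssymb]{revtex4-1}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Es{E_{\sigma}}
\def\Eb{\bar E}
\def\LL{\mathcal{L}}
\def\vso{v_\textrm{so}}
\def\tr{\mathop{\mathrm{tr}}}

\begin{document}

\title{Divergence of the mobility edge at the spin-helix point for cold atoms in two-dimensional speckle potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how the mobility edge of noninteracting atoms in a two-dimensional (2D) laser speckle diverges as the Rashba and Dresselhaus spin-orbit couplings become equal. The divergence, previously conjectured to be logarithmic, follows the $2/5$ power of a logarithm. Combining the nonlinear sigma model with kinetic theory beyond the Born approximation, we obtain both the prefactor and the additive constant in closed form, so that the absolute error vanishes in the limit. The same law holds for weak spin-orbit coupling at any mixing angle. At strong disorder the phase boundaries collapse onto one nonmonotonic curve, whose final slope is set by classical percolation.
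\end{abstract}

\maketitle

Whether a wave in a random medium undergoes Anderson localization~\cite{Anderson} depends, in two dimensions, on symmetry. With time-reversal and spin-rotational invariance (\emph{orthogonal} class) every state is localized, although the localization length grows exponentially with the conductance~\cite{Abrahams,Evers}. Spin-orbit coupling (SOC) leads to the \emph{symplectic} class, where the interference correction changes sign~\cite{HLN} and a metal appears above a mobility edge $E_c$~\cite{Asada}. This metal must recede to infinite energy when spin symmetry is restored.

Ultracold atoms give access to this crossover, because both the disorder~\cite{Billy,Yu} and a 2D SOC~\cite{Huang} can be produced with light. Orso~\cite{Orso} computed $E_c$ by the transfer-matrix method for atoms in a speckle potential with Rashba and Dresselhaus couplings $\lambda_R$ and $\lambda_D$. He found a nearly linear dependence on the disorder amplitude $V_0$, with a slope whose sign depends on the SOC, and a divergence at the spin-helix point $\lambda_R=\lambda_D$. Since Wegner's crossover theory in $2+\epsilon$ dimensions~\cite{Wegner} excludes a power law at $\epsilon=0$, he conjectured a logarithm and left the 2D theory as an open problem.

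In this Letter we solve this problem. In particular: (i) we show that the transition occurs when the localization length of the \emph{spinless} system is a universal multiple of a spin-flip length, which we calculate for both diffusive and ballistic spin precession [Eqs.~(\ref{Ls}) and (\ref{criterion})]; (ii) we find that $E_c$ diverges as $\ln^{2/5}(1/|\lambda_R-\lambda_D|)$ and obtain every term that does not vanish in the limit, with no adjustable parameter [Eq.~(\ref{main})]; (iii) we derive a scaling form for the dependence on $V_0$, which contains the change of sign of the slope [Eq.~(\ref{collapse})].

Among earlier studies, Refs.~\cite{KL,Wegner} locate a shifted mobility edge by comparing a symmetry-breaking length with the correlation length. We use the same idea. In 2D, a logarithmic estimate of the critical \emph{conductance} can already be read from the one-loop result of Ref.~\cite{HLN}. Weak localization near the helix point was treated in Refs.~\cite{Kammermeier,Weigele}, and transport in speckles at the Born level in Ref.~\cite{Kuhn}. More recent work has addressed momentum-space signatures of the transition~\cite{Arabahmadi}, spin dynamics beyond the diffusive regime~\cite{Kakoi} and instanton corrections to the symplectic flow~\cite{Bi}. To our knowledge the law of the divergence has not been obtained.

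We consider the Hamiltonian of Ref.~\cite{Orso} ($\hbar=1$),
\be\label{Ham}
H=\frac{\mathbf k^2}{2m}+V(\mathbf r)+\lambda_+k_y\sigma_x-\lambda_-k_x\sigma_y ,
\ee
with $\lambda_\pm=\lambda_R\pm\lambda_D$. By symmetry we may take $\lambda_R\geq\lambda_D\geq0$. The potential is $V=V_0(|\mathcal E|^2-1)$, where $\mathcal E$ is a circular complex Gaussian field with correlation function $\gamma(r)=2J_1(r/\sigma)/(r/\sigma)$. Blue and red detuning correspond to $V_0>0$ and $V_0<0$, and $\Es=1/(m\sigma^2)$ is the correlation energy. Wick's theorem gives
\begin{align}
C&=\langle V(\mathbf r_1)V(\mathbf r_2)\rangle=V_0^2\gamma_{12}^2,\nonumber\\
K&=\langle V(\mathbf r_1)V(\mathbf r_2)V(\mathbf r_3)\rangle=2V_0^3\gamma_{12}\gamma_{23}\gamma_{31},\label{cumulants}
\end{align}
where $\gamma_{ij}=\gamma(|\mathbf r_i-\mathbf r_j|)$.

Our tools are kinetic theory and the renormalization of the nonlinear sigma model, both controlled by a conductance that diverges in the limit of interest. At strong coupling we take from the scaling theory of localization~\cite{Abrahams,Evers} that the orthogonal flow ends in an insulator, and that this insulator survives an infinitesimal SOC. The results are asymptotically exact within this standard framework; they are not a mathematical proof of delocalization.

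We first remove $\lambda_+$ by the rotation $U=\exp(-im\lambda_+y\sigma_x)$~\cite{Schliemann,Bernevig}. With $q_\pm=2m\lambda_\pm$ and $\vso^2=\lambda_R^2+\lambda_D^2$, one has exactly
\be\label{rotated}
U^\dagger HU=\frac{(k_x-\frac12 q_-\,\mathbf n\cdot\boldsymbol\sigma)^2+k_y^2}{2m}+V-m\vso^2 ,
\ee
where $\mathbf n(y)=(0,\cos q_+y,-\sin q_+y)$. For $q_-=0$ this describes two copies of a spinless atom with energy $\Eb=E+m\vso^2\equiv k^2/2m$. We denote its velocity by $v=k/m$, its transport time by $\tau$, its mean free path by $\ell=v\tau$ and its diffusion constant by $D=v\ell/2$. The Drude conductance per spin is $g_0=k\ell/2$. We study the limit
\be
\LL\equiv\ln\frac{1}{q_-\sigma}=\ln\frac1{2m\sigma|\lambda_R-\lambda_D|}\to\infty
\ee
with $\vso$ bounded, starting with the case $q_-\ll q_+$.

In the rotated frame the spin of a moving atom precesses about $\boldsymbol\Omega=-q_-v_x\mathbf n(y)$. For $q_-\ell\ll1$ and $q_+\ll k$, averaging $\dot{\mathbf s}=\boldsymbol\Omega\times\mathbf s$ to second order~\cite{DP} gives the relaxation tensor $\Gamma_{ab}=\int_0^\infty dt\,\langle\delta_{ab}\boldsymbol\Omega(t)\cdot\boldsymbol\Omega(0)-\Omega_a(0)\Omega_b(t)\rangle$. Its antisymmetric part vanishes by reflection symmetry in $y$. The average over the starting point then yields
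\begin{align}
\Gamma&=q_-^2D_\perp\,\mathrm{diag}(1,\tfrac12,\tfrac12),\label{Gamma}\\
D_\perp&=\int_0^\infty\! dt\,\langle v_x(t)v_x(0)\cos q_+[y(t)-y(0)]\rangle .\nonumber
\end{align}
Here $D_\perp$ is the transverse current response of the spinless gas at wave vector $q_+$. It equals $D$ for $q_+\ell\ll1$. For $q_+\ell\gg1$ the trajectories are straight and $D_\perp=\pi\langle v_x^2\delta(q_+v_y)\rangle=v/q_+$. The spin-flip length is therefore
\be\label{Ls}
L_s=\sqrt{\frac{D}{\Gamma_{xx}}}=\frac1{q_-}\times
\begin{cases}1,&q_+\ell\ll1,\\ \sqrt{q_+\ell/2},&q_+\ell\gg1.\end{cases}
\ee
The full interpolation is given in the Supplemental Material (SM) below.

Next, we include interference. With $n\to0$ bosonic replicas, the sigma-model field is an $8n\times8n$ matrix obeying $Q=Q^T$, $Q^2=1$ and $\tr Q=0$. The generators $i\sigma_a$ act on the real and imaginary parts of the spinor as real antisymmetric matrices $T_a$. To order $q_-^2$, symmetry allows a single mass term, whose coefficient is fixed by Eq.~(\ref{Gamma}) (see SM):
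\be\label{action}
S=-\frac{g}{16}\int\! d^2r\,\tr\Big\{(\nabla Q)^2+\frac1{8L_s^2}\sum_{a=y,z}[T_a,Q]^2\Big\}.
\ee
The three triplet gaps are in the ratio $2:1:1$ for every $q_+\ell$, so the diffusive and ballistic regimes share the same crossover theory.

Let $L$ be the running length scale and $\mu=(L/L_s)^2$. As long as $g\gg1$ and $\mu\ll1$,
\be\label{flow}
\frac{dg}{d\ln L}=-\frac1\pi+O(g^{-3}),\qquad \frac{d\ln\mu}{d\ln L}=2+O(g^{-2}).
\ee
The first equation is the known orthogonal flow, which has no two- or three-loop term~\cite{Evers}. The second has no term of order $1/g$, because both operators in Eq.~(\ref{action}) acquire the same one-loop factor. This is the cancellation behind Wegner's crossover exponent~\cite{Wegner}, and we verify it in the SM.

Now fix a reference value $g_*\gg1$ and let $g_0\to\infty$. The conductance reaches $g_*$ at a scale $L_*\propto\ell e^{\pi g_0}$. Both remainders in Eq.~(\ref{flow}) are integrable at large $g$, so they only produce factors depending on $g_*$, while irrelevant couplings decay as powers of $\ell/L_*$. For $q_-=0$ the theory at the scale $L_*$ is thus independent of the microscopic model, and its localization length is a fixed multiple of $L_*$:
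\be\label{xi}
\xi=C_\xi\,\ell\,e^{\pi g_0}.
\ee
The prefactor $C_\xi$ comes from scales of order $\ell$. For $q_-\neq0$ there is one more coupling, $\mu(L_*)\propto(\xi/L_s)^2$, which alone decides the phase.

If $\xi\gg L_s$, the triplet modes freeze while $g\simeq\pi^{-1}\ln(\xi/L_s)$ is still large. The remaining singlet gives $dg/d\ln L=1/(2\pi)$~\cite{HLN}, and the system is a metal. If $\xi\ll L_s$, the flow is deep in the insulator while $\mu$ is still small, and the system stays localized. The transition therefore takes place at
\be\label{criterion}
\xi(\Eb_c)=c\,L_s(\Eb_c),
\ee
that is, $\pi g_0(\Eb_c)=\ln(L_s/\ell)+\ln(c/C_\xi)$. The number $c$ is a property of the action~(\ref{action}) at strong coupling. We do not calculate it, but it is independent of the type of disorder and of $q_+\ell$. Uniqueness of the transition is not essential for what follows, since any transition must lie between two fixed values of $\xi/L_s$.

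Equation~(\ref{criterion}) is the 2D counterpart of Wegner's law. Indeed, in $2+\epsilon$ dimensions the flow is $dg/d\ln L=\epsilon g-1/\pi$, and the condition $g(L_s)=O(1)$ gives $\pi g_0=[1-(\ell/L_s)^\epsilon]/\epsilon+O(1)$. The critical point is shifted by the power $\epsilon/2$ of the spin-flip rate, and this expression tends to $\ln(L_s/\ell)$ as $\epsilon\to0$.

The argument also covers weak SOC at an arbitrary mixing angle, where $q_-$ and $q_+$ are comparable. The SOC then enters the action through a covariant derivative, and local spin-rotation invariance protects $q_\pm$ from renormalization. The lowest triplet gap lies between $\frac7{16}q_-^2$ and $\frac12q_-^2$ (see SM). Hence Eq.~(\ref{criterion}) holds with $L_s=1/q_-$ and with $c$ replaced by a universal function of $q_-/q_+$. In all cases $q_-L_s$ and $\ell/\sigma$ grow at most as powers of $g_0$, so that
\be\label{gc}
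\pi g_0(\Eb_c)=\LL+O(\ln\LL).
\ee
This would remain true even if $C_\xi$ contained a power of $g_0$.

We now convert Eq.~(\ref{gc}) into an energy. A fast atom is deflected only through small angles, and the Born approximation gives $g_0\propto\Eb^{5/2}$~\cite{Kuhn}. This is not accurate enough here, because a relative correction of order $1/\Eb$ shifts $E_c$ by a finite amount. There are two such corrections. One comes from the finite scattering angle, and the other from the third cumulant $K$ in Eq.~(\ref{cumulants}). We evaluate both in the SM and find
\be\label{g0}
g_0=\frac{45\pi}{256}\frac{\Es^2}{V_0^2}\Big(\frac{2\Eb}{\Es}\Big)^{5/2}\Big[1-\frac{6V_0}{7\Eb}-\frac{3\Es}{35\Eb}+o\Big(\frac1{\Eb}\Big)\Big].
\ee
Raising this expression to the power $2/5$ gives
\[
A(V_0^4\Es)^{1/5}(\pi g_0)^{2/5}=\Eb-\tfrac{12}{35}V_0-\tfrac6{175}\Es+o(1),
\]
with
\be
A=\frac12\Big(\frac{256}{45\pi^2}\Big)^{2/5}\simeq0.401 .
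\ee
By Eq.~(\ref{gc}), $(\pi g_0)^{2/5}=\LL^{2/5}+O(\LL^{-3/5}\ln\LL)$ at the transition. We thus arrive at our main result: for fixed $V_0$ and $\LL\to\infty$,
\begin{align}
E_c={}&A\,(V_0^4\Es)^{1/5}\Big[\ln\frac1{2m\sigma|\lambda_R-\lambda_D|}\Big]^{2/5}\nonumber\\
&+\frac{12}{35}V_0+\frac6{175}\Es-m\vso^2+o(1).\label{main}
\end{align}

The constants $c$ and $C_\xi$ have dropped out. This happens because $g_0$ grows faster than linearly with energy, so that the whole strong-coupling region occupies a window of width $1/(\pi\,dg_0/d\Eb)\simeq2\Eb_c/(5\LL)$, which shrinks to zero. Notice also that the sign of the detuning is not forgotten at high energy. Measured from the mean potential, the mobility edges of blue and red speckles differ in the limit by $\frac{24}{35}|V_0|$.

The exponent $2/5$ reflects the smoothness of the speckle. If the disorder spectrum instead decayed as $p^{-\beta}$ with $0\leq\beta<3$, the Born rate would give $g_0\propto k^{2+\beta}$ and $E_c\propto\LL^{2/(2+\beta)}$. The logarithm conjectured in Ref.~\cite{Orso} is thus the white-noise case. For a speckle it survives as an intermediate regime at weak disorder, where $q_+\ll k\ll1/\sigma$ at the transition. There $1/\tau=4\pi V_0^2/\Es$ and, to leading order,
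\be\label{weak}
\Eb_c\simeq4\LL V_0^2/\Es .
\ee
The crossover to Eq.~(\ref{main}) occurs at $\LL\sim(\Es/V_0)^2$.

Let us finally turn to strong blue-detuned disorder. Equation~(\ref{main}) requires $\Eb_c\gg V_0$, or $V_0\ll\Es\LL^2$. To go further we let $\LL\to\infty$ at fixed $w=V_0/(\Es\LL^2)$. The motion on the scale $\ell$ is then classical, and dimensional analysis gives $g_0=\sqrt{V_0/\Es}\,G(\Eb/V_0)$. Here we need one additional input, namely that $G(z)$ vanishes below the percolation threshold $z_p$ and increases continuously above it. This is the picture found in classical simulations of Gaussian-correlated speckles, for which $z_p\simeq-0.48$~\cite{Pezze}. Equation~(\ref{gc}) becomes $\pi\sqrt w\,G=1$, so that
\be\label{collapse}
\frac{E_c}{\Es\LL^2}\to\Phi(w)=w\,G^{-1}\Big(\frac1{\pi\sqrt w}\Big),
\ee
where $G^{-1}$ is the inverse function. Using the classical part of Eq.~(\ref{g0}),
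\be
\Phi(w)\simeq\begin{cases}A\,w^{4/5}+\frac{12}{35}w,&w\ll1,\\ z_p\,w,&w\gg1.\end{cases}
\ee

The mobility edge first rises almost linearly with $V_0$, reaches a maximum of order $\Es\LL^2$, and then falls. Increasing the SOC at fixed $V_0$ increases $w$ and turns the slope $\Phi'(w)$ from positive to negative, which is the trend reported in Ref.~\cite{Orso}. According to Eq.~(\ref{collapse}), the dependence of the slope on the SOC is a crossover effect: the ultimate slope is $z_p$, however small the symmetry breaking.

The comparison with existing numerics can only be qualitative. The point quoted in Ref.~\cite{Orso} ($m\lambda_R\sigma=0.03$, $\lambda_D=0$, $V_0=\Es$) has $\LL\simeq2.8$ and $E_c=0.256\Es$. It violates the condition $\Eb_c\gg V_0,\Es$, and Eq.~(\ref{main}) would give $0.98\Es$ there. Since a crossing of transfer-matrix curves requires strips wider than $L_s\gtrsim\sigma e^{\LL}$, the regime described by Eq.~(\ref{main}) is hard to reach by direct simulation.

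In conclusion, we have extended the theory of the orthogonal-symplectic crossover of the mobility edge to 2D atoms with Rashba and Dresselhaus SOC. In a speckle potential $E_c$ diverges as the $2/5$ power of a logarithm, and Eq.~(\ref{main}) fixes it up to a vanishing error.

The most accessible test is Eq.~(\ref{criterion}), which needs $g_0\gg1$ and $L_s\gg\ell$ but not the high-energy expansion. Once $c$ is measured at one point, the phase boundary near the helix point follows from the localization length of spinless atoms, for any isotropic short-range disorder.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{Evers} F. Evers and A. D. Mirlin, Rev. Mod. Phys. \textbf{80}, 1355 (2008).
\bibitem{HLN} S. Hikami, A. I. Larkin, and Y. Nagaoka, Prog. Theor. Phys. \textbf{63}, 707 (1980).
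\bibitem{Asada} Y. Asada, K. Slevin, and T. Ohtsuki, Phys. Rev. Lett. \textbf{89}, 256601 (2002).
\bibitem{Billy} J. Billy \emph{et al.}, Nature \textbf{453}, 891 (2008).
\bibitem{Yu} X. Yu \emph{et al.}, arXiv:2602.07654.
\bibitem{Huang} L. Huang \emph{et al.}, Nat. Phys. \textbf{12}, 540 (2016).
\bibitem{Orso} G. Orso, Phys. Rev. Lett. \textbf{118}, 105301 (2017); arXiv:1607.08164.
\bibitem{Wegner} F. Wegner, Nucl. Phys. B \textbf{270}, 1 (1986).
\bibitem{KL} D. E. Khmel'nitskii and A. I. Larkin, Solid State Commun. \textbf{39}, 1069 (1981).
\bibitem{Kammermeier} M. Kammermeier, P. Wenk, and J. Schliemann, Phys. Rev. Lett. \textbf{117}, 236801 (2016).
\bibitem{Weigele} P. J. Weigele \emph{et al.}, arXiv:1801.05657.
\bibitem{Kuhn} R. C. Kuhn \emph{et al.}, Phys. Rev. Lett. \textbf{95}, 250403 (2005); New J. Phys. \textbf{9}, 161 (2007).
\bibitem{Arabahmadi} E. Arabahmadi \emph{et al.}, arXiv:2301.07288.
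\bibitem{Kakoi} M. Kakoi, C. Miniatura, and K. Slevin, arXiv:2604.02879; M. Kakoi, arXiv:2611.24346.
\bibitem{Bi} S.-H. Bi, B. Fu, and S.-Q. Shen, arXiv:2612.24068.
\bibitem{Schliemann} J. Schliemann, J. C. Egues, and D. Loss, Phys. Rev. Lett. \textbf{90}, 146801 (2003).
\bibitem{Bernevig} B. A. Bernevig, J. Orenstein, and S.-C. Zhang, Phys. Rev. Lett. \textbf{97}, 236601 (2006).
\bibitem{DP} M. I. D'yakonov and V. I. Perel', Sov. Phys. Solid State \textbf{13}, 3023 (1972).
\bibitem{Pezze} L. Pezz\'e \emph{et al.}, New J. Phys. \textbf{13}, 095015 (2011).
\bibitem{Nazaryan} K. G. Nazaryan and L. Levitov, arXiv:2111.09878.
\bibitem{Wenk} P. Wenk and S. Kettemann, Phys. Rev. B \textbf{81}, 125309 (2010).
\bibitem{Wallace} S. J. Wallace, Ann. Phys. (N.Y.) \textbf{78}, 190 (1973).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
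\section*{Supplemental Material}

\subsection*{Spin-flip length}

Write $v_x=v\sin\varphi$ and $v_y=v\cos\varphi$. Let $1/\tau_j$ be the eigenvalue of the collision operator $\hat I$ on the $j$th angular harmonic, with $\tau_1=\tau$. Then $D_\perp$ is the angular average of $v_xF$, where $(iq_+v_y+\hat I)F=v_x$. Inserting $F=\sum_{j\geq1}F_j\sin j\varphi$ gives $F_j/\tau_j+\frac i2q_+v(F_{j-1}+F_{j+1})=v\delta_{j1}$ with $F_0=0$. Therefore
\be
D_\perp=\frac{vF_1}{2}=\cfrac{v^2/2}{\tau_1^{-1}+\cfrac{(q_+v/2)^2}{\tau_2^{-1}+\cfrac{(q_+v/2)^2}{\tau_3^{-1}+\cdots}}}\;,
\ee
which is the continued fraction for the nonlocal conductivity of Ref.~\cite{Nazaryan}. Its two limits give Eq.~(\ref{Ls}). Since all its entries are positive, $1\leq q_-^2L_s^2\leq1+q_+^2v^2\tau_1\tau_2/4$, with $\tau_2\simeq\tau_1/4$ for small-angle scattering. This is the bound used in Eq.~(\ref{gc}).

For $q_+\ell\ll1$ and any $q_-\leq q_+$, the triplet diffusion operator in the original frame is $D[(p_x-q_-S_y)^2+(p_y+q_+S_x)^2]$, where $S_a$ are spin-1 matrices~\cite{Wenk}. Minimizing over $\mathbf p$ shows that its gap, in units of $D$, is the minimum over spin states of $q_-^2\,\mathrm{Var}\,S_y+q_+^2\,\mathrm{Var}\,S_x$. This is nondecreasing in $q_+$, and the state $S_x=1$ bounds it above by $q_-^2/2$. At $q_+=q_-=q$ the lowest branch is $p^2+\frac32q^2-\frac12q\sqrt{q^2+16p^2}$, whose minimum is $\frac7{16}q^2$.

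\subsection*{Symmetry-breaking term and its renormalization}

The perturbation in Eq.~(\ref{rotated}) is linear in $T_y$ and $T_z$. The effective action must be invariant under a simultaneous orthogonal rotation of $Q$ and of the $T_a$. Since $Q$ is symmetric and traceless, $\tr(T_aQ)=0$ and $\tr(T_aT_bQ)=0$. Up to second order, the only nonconstant invariant without gradients is thus $\tr(T_aQT_bQ)$ with $a,b\in\{y,z\}$. A translation along $y$ rotates $\mathbf n$ in the $yz$ plane, so on scales larger than $1/q_+$ its coefficient is proportional to $\delta_{ab}$. A term with one gradient only shifts the helix wave vector and is removed by redefining $U$.

A triplet fluctuation $\delta Q_b$ commutes with $T_b$ and anticommutes with the other two generators, so that $\tr[T_a,\delta Q_b]^2=4(1-\delta_{ab})\tr\delta Q_b^2$. The action~(\ref{action}) then has gaps $(1,\frac12,\frac12)/L_s^2$, equal to $\Gamma/D$ as required.

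When $q_+\ell\ll1$, the action between the scales $\ell$ and $1/q_+$ has the covariant form, in which $q_\pm$ do not flow. Matching it to Eq.~(\ref{action}) at $L=1/q_+$ changes $L_s$ by a relative amount $1/g(1/q_+)$. At the transition this is of order $1/\ln(q_+/q_-)$ and vanishes at the helix point.

To renormalize the mass term, replace $Q$ by $Q+\delta Q-\frac12Q\,\delta Q^2$, where the fast field $\delta Q$ is symmetric and anticommutes with the slow field $Q$. In a basis where $Q$ is diagonal, each independent element $B$ of $\delta Q$ has action $-(g/8)\int(\nabla B)^2$. A momentum shell contributes $\langle B^2\rangle=-2\,d\ln L/(\pi g)$, or in a general basis
\be
\langle\delta Q_{ij}\delta Q_{kl}\rangle=-\frac{d\ln L}{\pi g}\left(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-Q_{ik}Q_{jl}-Q_{il}Q_{jk}\right).
\ee
It follows that $\langle\delta Q^2\rangle\propto n\to0$. For antisymmetric $T$,
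\be
\langle\tr(T\delta Q\,T\delta Q)\rangle=-\frac{d\ln L}{\pi g}\left[\tr(TQTQ)-\tr T^2\right].
\ee
Since $\tr[T,Q]^2=2\tr(TQTQ)-2\tr T^2$, the coefficient $g/L_s^2$ is multiplied by $1-d\ln L/(\pi g)$. This is also the factor acquired by $g$. Hence $L_s$ does not flow at one loop, which is the second equation in~(\ref{flow}).

\subsection*{Conductance at high energy}

We set $\sigma=1$ and first identify the terms that contribute to Eq.~(\ref{g0}). The small parameters are $\eta=V_0/\Eb$ and $h=1/k$, with both $\eta$ and $h^2$ of order $1/\Eb$. Individual diagrams also contain $(\eta/h)^2$, which is of the same order, but these terms cancel in the transport rate. To see this, measure momentum $\mathbf u$ in units of $k$ and time in units of $1/v$. The Wigner function then obeys exactly
\be
(\partial_t+\mathbf u\cdot\nabla)f=\frac{i\eta}2\int\!\frac{d^2p}{(2\pi)^2}\frac{\tilde V(\mathbf p)}{V_0}e^{i\mathbf p\cdot\mathbf r}\,\frac{f(\mathbf u+h\mathbf p/2)-f(\mathbf u-h\mathbf p/2)}{h}.
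\ee
On smooth functions of momentum, such as the current, the vertex is even in $h$ and regular at $h=0$. The cumulant expansion of the averaged collision operator therefore contains only terms $\eta^ih^{2j}$ with $i\geq2$ and $j\geq0$. To relative order $1/\Eb$ we need $\eta^2$, $\eta^2h^2$ and $\eta^3$.

The remaining effects are smaller. The expansion about straight paths holds up to a distance $X\sim|\eta|^{-2/3}$, where the sideways drift reaches $\sigma$. The $r^{-3}$ tail of $C$ beyond $X$ contributes at most a relative $X^{-2}\sim|\eta|^{4/3}$. Self-crossings involve a fraction $\sigma/\ell\sim\eta^2$ of the path, up to logarithms. Corrections to the velocity and the density of states are $O(\eta^2)$, because $\langle V\rangle=0$. Interference corrections are accounted for by Eqs.~(\ref{flow}) and (\ref{xi}).

It thus suffices to use $g_0=\Eb\tau$ with
\be\label{rate}
\frac1\tau=m\int_0^{2\pi}\!\frac{d\phi}{2\pi}(1-\cos\phi)\,W=\frac m{2\pi k^3}\int_0^{2k}\frac{p^2\,W(p)\,dp}{\sqrt{1-p^2/4k^2}} .
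\ee
Here $p=2k\sin(\phi/2)$ is the momentum transfer, and $W=\tilde C+W_3$ is the mean squared on-shell $T$ matrix per unit area through third order in $V$.

\emph{Second order.} The speckle spectrum is $\tilde C(p)=8V_0^2(\arccos\zeta-\zeta\sqrt{1-\zeta^2})$ for $\zeta=p/2\leq1$, and zero otherwise. The integrals of the bracket against $\zeta^2$ and $\zeta^4$ are $\frac29-\frac2{15}=\frac4{45}$ and $\frac8{75}-\frac8{105}=\frac{16}{525}$. Hence $\int p^2\tilde C\,dp=\frac{256}{45}V_0^2$ and $\int p^4\tilde C\,dp=\frac{48}{35}\int p^2\tilde C\,dp$. Expanding the square root in Eq.~(\ref{rate}) gives
\be\label{Born}
\frac1{\tau_B}=\frac{128\,mV_0^2}{45\pi k^3}\Big[1+\frac6{35k^2}+O(k^{-4})\Big],\qquad \frac6{35k^2}=\frac{3\Es}{35\Eb}.
\ee

\emph{Third order.} Let $\mathbf p=\mathbf p_2+\mathbf p_3$, and let $\tilde K(\mathbf p_2,\mathbf p_3)$ be the Fourier transform of $K$ with respect to $\mathbf r_2-\mathbf r_1$ and $\mathbf r_3-\mathbf r_1$. It is real, symmetric and compactly supported. The interference of the first two Born amplitudes gives
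\be
W_3=-\int\!\frac{d^2p_2}{(2\pi)^2}\,\tilde K\Big[\mathrm P\frac1{d_2}+\mathrm P\frac1{d_3}\Big],\qquad d_j=\frac{2\mathbf k\cdot\mathbf p_j+p_j^2}{2m},
\ee
where P is the principal value. Energy conservation implies $d_2+d_3=-\mathbf p_2\cdot\mathbf p_3/m$. Take $\mathbf k$ along $x$. For large $k$ one has $p_x\to0$, $p_{2x}=-p_{3x}\equiv\kappa$ and $d_2\simeq v\kappa$. The two principal values cancel at leading order and leave the derivative of $\mathrm P(1/d_2)$, which is a Hadamard finite part (Pf):
\be\label{W3}
W_3\simeq-\int\!\frac{d^2p_2}{(2\pi)^2}\,\tilde K\,\frac{\mathbf p_2\cdot\mathbf p_3}{mv^2}\,\mathrm{Pf}\frac1{\kappa^2}
=\frac1{2\Eb}\int\!\frac{d^2p_2}{(2\pi)^2}\,\tilde K\Big[1-p_{2y}p_{3y}\,\mathrm{Pf}\frac1{\kappa^2}\Big].
\ee
This has the form of the first correction to the eikonal approximation~\cite{Wallace}.

As an independent check, consider the classical ray equation $d\phi/dx=\partial_y\chi-\tan\phi\,\partial_x\chi$, with $\chi=\frac12\ln(1-V/\Eb)$. One iteration gives the deflection as the line integral of the $y$ derivative of
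\[
\chi+\tfrac12\Big(1+\frac{p_{2y}p_{3y}}{\kappa^2}\Big)\chi_2\chi_3\simeq-\frac1{2\Eb}\Big[V+\frac1{4\Eb}\Big(1-\frac{p_{2y}p_{3y}}{\kappa^2}\Big)V_2V_3\Big],
\]
where the Fourier components labeled 2 and 3 are summed over. The cross term in the square of the last bracket reproduces Eq.~(\ref{W3}).

We insert Eq.~(\ref{W3}) into Eq.~(\ref{rate}) and return to real space, using $\mathrm{Pf}\,\kappa^{-2}=-\frac12\int dx\,|x|e^{i\kappa x}$. At leading order in $h$,
\be
\frac1\tau=\frac m{2k^3}\Big[I_0+\frac{I_1+I_2}{2\Eb}\Big],
\ee
with
\be
I_0=-\!\int\! dx\,\partial_y^2C,\qquad I_1=-\!\int\! dx\,\partial_y^2K(\mathbf r,0,0),\qquad
I_2=\frac12\int\! dx_1dx_2\,|x_2-x_3|\,\partial_{y_1}^2\partial_{y_2}\partial_{y_3}K .
\ee
All transverse coordinates are set to zero after differentiation. Since $K(\mathbf r,0,0)=2V_0C(r)$, we have $I_1=2V_0I_0$.

For the other two integrals we expand $\gamma(\sqrt{x^2+y^2})=\gamma(x)-\frac12\alpha(x)y^2+O(y^4)$, where $\alpha(x)=2J_2(x)/x^2$. The quartic terms involve only two of the $y_i$ and drop out of $I_2$. With $y_{ij}=y_i-y_j$, the operator $\partial_{y_1}^2\partial_{y_2}\partial_{y_3}$ gives $8$ on $y_{12}^2y_{13}^2$, and $-4$ on both $y_{12}^2y_{23}^2$ and $y_{13}^2y_{23}^2$. Thus
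\be
\partial_{y_1}^2\partial_{y_2}\partial_{y_3}K=2V_0^3\left(2\alpha_{12}\alpha_{13}\gamma_{23}-\alpha_{12}\alpha_{23}\gamma_{13}-\alpha_{13}\alpha_{23}\gamma_{12}\right),
\ee
and, with $*$ denoting convolution,
\be
I_0=2V_0^2\int\! dx\,\alpha\gamma,\qquad I_2=2V_0^3\int\! dx\,|x|\left[(\alpha*\alpha)\,\gamma-(\alpha*\gamma)\,\alpha\right].
\ee
These integrals converge absolutely, because $\gamma=O(|x|^{-3/2})$ and $\alpha=O(|x|^{-5/2})$.

For $|s|<1$ the one-dimensional Fourier transforms are the Weber-Schafheitlin integrals
\be
\hat\gamma=4(1-s^2)^{1/2},\qquad \hat\alpha=\tfrac43(1-s^2)^{3/2},\qquad \widehat{|x|\gamma}=4,\qquad \widehat{|x|\alpha}=2(1-2s^2),
\ee
and the first two vanish for $|s|>1$. Parseval's identity now yields
\begin{align}
I_0&=\frac{V_0^2}\pi\int_{-1}^1\! ds\,\frac{16}3(1-s^2)^2=\frac{256}{45\pi}V_0^2,\\
I_2&=\frac{V_0^3}\pi\int_{-1}^1\! ds\,\Big[\frac{64}9(1-s^2)^3-\frac{32}3(1-s^2)^2(1-2s^2)\Big]
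=\frac{V_0^3}\pi\Big(\frac{2048}{315}-\frac{512}{63}\Big)=-\frac27V_0I_0 .
\end{align}
The value of $I_0$ agrees with Eq.~(\ref{Born}). The relative third-order correction to the rate is $(2-\frac27)V_0/(2\Eb)=6V_0/(7\Eb)$. Altogether,
\be
\frac1\tau=\frac{128\,mV_0^2}{45\pi k^3}\Big[1+\frac{6V_0}{7\Eb}+\frac{3\Es}{35\Eb}+o\Big(\frac1{\Eb}\Big)\Big],
\ee
and $g_0=\Eb\tau$ gives Eq.~(\ref{g0}).

\end{document}
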